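# Boolean spatial logics over discs and balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the quantifier-free language of Boolean algebras, interpreted over disc-homeomorphs in the plane and over balls in higher dimensions. Reasoning about discs with binary topological relations is known to be in NP. We show that it becomes undecidable once we may say that the overlap of two discs lies in a third. Consequently, no algorithm decides whether a given list of zones can be drawn as an Euler diagram with simple closed curves. Over polyhedral balls, satisfiability is r.e.-complete in every dimension greater than one.

## 1. Introduction

Qualitative spatial reasoning studies formal languages whose variables denote regions rather than points. Its basic algorithmic question is whether a described arrangement of regions exists. The oldest case concerns Euler diagrams. We are told which Boolean combinations of some sets are empty, and must draw each set as the inside of a simple closed curve.

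In the terminology of Kontchakov, Pratt-Hartmann, Wolter and Zakharyaschev [7], this is a satisfiability problem for the language $\mathcal B$ of Boolean equations, interpreted over the closed disc-homeomorphs in $\mathbb R^2$. Over arbitrary regular closed sets, $\mathcal B$ expresses nothing topological and is NP-complete. Over discs it is sensitive to planarity. For example, with indices ranging over $1,\dots,5$, the formula
$$\bigwedge_{i<j}(r_i\le r_{ij}\wedge r_j\le r_{ij})\ \wedge\bigwedge_{\{i,j\}\cap\{k,l\}=\emptyset}(r_{ij}\cdot r_{kl}=0)$$
is unsatisfiable, since a solution would give a drawing of $K_5$ in which no two independent edges meet.

Each constraint in this formula relates two regions. Reasoning with such constraints is the *topological inference* problem of Grigni, Papadias and Papadimitriou [4]. It is closely tied to the recognition of string graphs, whose decidability was established in [11, 14]. Schaefer, Sedgwick and Štefankovič [13] then proved that $\mathcal{RCC}\text{-}8$, the standard language of binary topological relations, is NP-complete over discs.

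Much richer languages are undecidable. Kontchakov, Nenov, Pratt-Hartmann and Zakharyaschev [6] proved this in the plane for the extensions of $\mathcal B$ with connectedness predicates introduced in and after [7]. Their formulas assert that various compound regions are connected and that others are *not*, which allows them to forbid contact between regions. Neither device is available in an Euler diagram, where the only topological requirement is that each named set be a disc. Some lists of zones are known not to be drawable [8]. When every zone must be drawn in one piece, drawability is a question about graphs of bounded size [3, 5]. To our knowledge, the decidability of the general problem has not been settled.

We show that it is undecidable, and that one ternary relation is enough to cross the boundary left by [13]. Our results are as follows.

- Satisfiability over discs is r.e.-hard for conjunctions of constraints $r\cdot s=0$ and $r\cdot s\le t$. The same holds for conjunctions of $r\cdot s=0$ and $r\le s+t$. Over polygonal discs, both problems are r.e.-complete (Theorem 4.3).
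- Drawability of Euler diagrams is undecidable, whether the curves are arbitrary Jordan curves or polygons in general position (Corollary 5.1).
- The number of twins needed in a planar support of a hypergraph, shown to be bounded in [1], has no computable bound (Corollary 5.2).
- Satisfiability for $\mathcal B$ is r.e.-complete over polyhedral balls in $\mathbb R^n$ for every $n\ge2$, and r.e.-hard over arbitrary ball-homeomorphs in $\mathbb R^3$ (Theorems 6.2 and 6.3).

The idea of forcing long sequences of arcs across a fixed planar frame comes from [6]. The difficulty here is that we cannot control which regions are adjacent, or prevent additional arcs from appearing. All that we can force is that one sequence of arcs is a *scattered subword* of another. We force such embeddings in both directions, and use the local connectedness of discs to show that the sequences are finite. The embeddings then become equations, which encode arithmetic by a letter-counting device of Büchi and Senger [2]. In dimensions five and above there is a related undecidability result of Tancer and Tonkonog [15] on good covers, which rests instead on the unrecognizability of spheres.

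Section 2 fixes the syntax and semantics. Section 3 introduces a problem about words, and Section 4 encodes it by discs. Section 5 draws the consequences for diagrams, and Section 6 treats higher dimensions.

## 2. Background: Boolean constraints over discs

Terms of $\mathcal B$ are built from variables using $+$, $\cdot$, $-$, $0$ and $1$. Formulas are Boolean combinations of equations between terms. Terms are evaluated in the algebra of regular closed subsets of $\mathbb R^n$. Thus $r+s$ is the union of $r$ and $s$, and $r\cdot s$ is the closure of $r^\circ\cap s^\circ$, where $^\circ$ denotes interior.

Let $\mathbf D^n$ be the set of subsets of $\mathbb R^n$ homeomorphic to the closed $n$-ball. Let $\mathbf P^n\subseteq\mathbf D^n$ consist of the polyhedra that are piecewise linear (PL) balls. For either domain $\mathbf S$, we write $\mathit{Sat}(\mathcal B,\mathbf S)$ for the set of formulas satisfiable with all variables in $\mathbf S$. As in [7], the values of compound terms need not lie in $\mathbf S$.

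The set $\mathit{Sat}(\mathcal B,\mathbf P^n)$ is r.e. Indeed, a solution can be presented by a triangulation of a large simplex in which every region is a subcomplex. Whether a given complex triangulates a simplex geometrically is decidable by Tarski's theorem, and being a PL ball is semi-decidable.

An *intersection system* is a finite set of conditions of the forms
$$r\cap s=\emptyset\qquad\text{and}\qquad r\cap s\subseteq t .$$
We write $r\subseteq t$ for $r\cap r\subseteq t$. We write "$r$ meets $s$" for $t\subseteq r$ and $t\subseteq s$, where $t$ is a fresh variable. The *formula* of a system is the conjunction of the corresponding constraints $r\cdot s=0$ and $r\cdot s\le t$.

A subset of a compact metric space has *property S* if, for every $\varepsilon>0$, it is a finite union of connected sets of diameter less than $\varepsilon$. By uniform continuity, this property is preserved by continuous maps of the ambient space. A finite union of open simplices has property S. So does the interior of a disc-homeomorph, being the image of the open unit disc under a map continuous on the closed disc.

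We use two kinds of solution to an intersection system.

- An *open solution* consists of non-empty, connected, open subsets of the sphere $S^2=\mathbb R^2\cup\{\infty\}$ that have property S and satisfy the conditions.
- A *robust solution* consists of closed polygonal discs that satisfy the conditions, with every $r\cap s\subseteq t$ strengthened to $r\cap s\subseteq t^\circ$.

A robust solution satisfies the formula of the system, and remains robust under small movements of its vertices. If members of $\mathbf D^2$ satisfy the formula, then their interiors form an open solution.

We need two standard facts about the plane (see [10]). First, any two embeddings of a 3-connected planar graph in $S^2$ differ by a homeomorphism of $S^2$. Second:

> $(*)$ If distinct points $y_1,y_2,y_3,y_4$ lie in this cyclic order on the boundary of a closed rectangle, then every path in the rectangle from $y_1$ to $y_3$ meets every connected subset of the rectangle containing $y_2$ and $y_4$.

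In particular, two disjoint paths crossing a rectangle from side to side end in the same vertical order as they start.

## 3. Word systems

Let $A=\{\mathtt0,\mathtt1,\mathtt2,\mathtt3\}$. For $u\in A^*$, let $\bar u$ be obtained by collapsing every run of equal letters to a single letter. Write $u\preceq v$ if $\bar u$ is a scattered subword of $v$, or equivalently of $\bar v$. This is a quasi-order, and $u\preceq v\preceq u$ holds if and only if $\bar u=\bar v$. A partial map $h\colon A\to A$ acts on words by erasing the letters on which it is undefined. If $u\preceq v$, then $h(u)\preceq h(v)$.

A *word system* has variables $x_1,\dots,x_k$, each with an alphabet $A_i\subseteq A$. Some variables with one-letter alphabets are designated as *constants*. For an interval $J$ of indices, let $x_J$ be the concatenation of the $x_i$, $i\in J$, in increasing order. The system contains finitely many *embeddings*
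$$h_j(x_{P_j})\preceq x_{Q_j},$$
where $h_j$ is a partial map and $P_j,Q_j$ are disjoint intervals. The members of $P_j$ are the *sources* of $j$, and those of $Q_j$ are its *targets*.

A *solution* assigns to each $x_i$ a word over $A_i$, non-empty if $x_i$ is a constant, so that all the embeddings hold. It is *exact* if the constants are single letters and each $h_j(x_{P_j})$ is itself a scattered subword of $x_{Q_j}$.

A *Diophantine system* is a finite set of equations $n_i=1$, $n_i=n_j+n_l$ and $n_i=n_jn_l$. By Matiyasevich's theorem [9], solvability of such systems over $\mathbb N$ is r.e.-complete.

**Lemma 3.1.** *From a Diophantine system $E$ one can compute a word system that has an exact solution if $E$ is solvable, and no solution otherwise.*

**Proof.** We first define two abbreviations.

If $u$ and $v$ are concatenations of variables, $u\equiv v$ stands for the following conditions. Introduce consecutively numbered fresh copies of the factors of $u$, and likewise for $v$. Require each factor and its copy to embed in each other, and require the two concatenations of copies to embed in each other. These conditions force $\bar u=\bar v$.

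If $h$ is a partial injection whose range includes the alphabet of $y$, then $h(x)\equiv y$ stands for $h(x)\preceq y$ and $h^{-1}(y)\preceq x$. The second embedding gives $y\preceq h(x)$, so the two force $\overline{h(x)}=\bar y$.

In both cases, literal equality of the two sides gives exact embeddings.

Take a constant for each letter, and put $\alpha=\mathtt{01}$ and $\beta=\mathtt{23}$. For each unknown $n_i$ take a variable $z_i$ over $\{\mathtt0,\mathtt1\}$, with the condition $\alpha z_i\equiv z_i\alpha$. This forces $z_i$, if non-empty, to begin with $\mathtt0$ and end with $\mathtt1$. Hence $\bar z_i$ is a power of $\alpha$, whose exponent we take as the value of $n_i$.

Translate $n_i=1$ as $z_i\equiv\alpha$, and $n_i=n_j+n_l$ as $z_i\equiv z_jz_l$. Translate $n_i=n_jn_l$, using fresh variables $u,w$ over $A$, as
$$w\equiv z_j\beta,\qquad uw\equiv wu,\qquad f(u)\equiv z_i,\qquad g(u)\equiv z_l .$$
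Here $f$ fixes $\mathtt0,\mathtt1$ and erases $\mathtt2,\mathtt3$, while $g$ erases $\mathtt0,\mathtt1$ and sends $\mathtt2,\mathtt3$ to $\mathtt0,\mathtt1$.

Suppose these four conditions hold. Then $\bar w=\alpha^{n_j}\beta$, whose first and last letters differ. If $u$ is non-empty, it has the same first and last letters as $w$. Nothing collapses at the junctions of $uw$ and $wu$, so $\bar u\bar w=\bar w\bar u$. The word $\bar w$ contains $\mathtt3$ just once, so it is not a proper power, and therefore $\bar u=\bar w^{\,m}$ for some $m\ge0$. The last two conditions give $n_i=n_jm$ and $n_l=m$.

Conversely, a solution of $E$ gives an exact solution with $z_i=\alpha^{n_i}$, $w=\alpha^{n_j}\beta$ and $u=w^{n_l}$. ∎

## 4. Undecidability in the plane

Fix a word system with variables $x_1,\dots,x_k$. We construct an intersection system $\Sigma$ from it.

Let $R=[1,4]\times[0,k]$, and consider the grid formed by the integer points of $R$ and the unit edges between them. The vertical edges with abscissa $m$ form *column* $m$. The rectangle $[1,4]\times[i-1,i]$ is *lane* $i$. For each $i$, add a vertex $\mu_i$ inside the square $[2,3]\times[i-1,i]$, joined to its four corners. Add a vertex $o$ outside $R$, joined to every grid vertex on the boundary of $R$. Call the resulting plane graph $G$. By a *horizontal edge* we always mean a horizontal edge of the grid.

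The graph $G$ is 3-connected. Indeed, the grid is 2-connected, and every interior grid vertex has four disjoint paths to the boundary. So the grid together with $o$ is 3-connected, and adding vertices of degree four preserves this.

The variables of $\Sigma$ are:

- $V_v$ and $E_e$, for the vertices $v$ and edges $e$ of $G$;
- $O$ and $I$, the outer and inner zones in which crossings will be permitted;
- $X_{i,a}$, for $1\le i\le k$ and $a\in A_i$;
- $Y_{j,a}$, for every embedding $j$ and every $a\in A$.

We call the $X_{i,a}$ and $Y_{j,a}$ *strands*. We write $W_{m,i}$ for $E_e$ when $e$ is the edge of column $m$ in lane $i$.

Informally, the $X_{i,a}$ run leftwards along lane $i$ and spell out $x_i$. The $Y_{j,a}$ pick up letters in the source lanes at column 2, carry them rightwards, and deposit them in the target lanes at column 3.

The conditions of $\Sigma$ are as follows.

1. The $V_v$ are pairwise disjoint, and so are the $E_e$. The region $E_e$ meets $V_v$ if $v$ is an end of $e$, and is disjoint from it otherwise.
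2. $V_o\subseteq O$, and $V_{\mu_i}\subseteq I$ for all $i$. If $x_i$ is a constant with $A_i=\{a\}$, then $V_{\mu_i}\subseteq X_{i,a}$. Apart from these cases, $O$, $I$ and the strands are disjoint from every $V_v$.
3. $O$ is disjoint from $E_e$ for every $e$ on the boundary of $R$. Likewise, $I$ is disjoint from $E_e$ for every $e$ on the boundary of $[2,3]\times[0,k]$.
4. Every strand meets $O$. For $a\ne b$, we have $X_{i,a}\cap X_{i,b}\subseteq O$ and $Y_{j,a}\cap Y_{j,b}\subseteq O$.
5. $X_{i,a}$ is disjoint from $E_e$ for every horizontal $e$ and every $e$ in column 4.
6. $Y_{j,a}$ is disjoint from $E_e$ for every $e$ in column 1, and for every horizontal $e$ except those joining columns 2 and 3 in the interior of $R$. It is disjoint from $W_{3,i}$ unless $i$ is a target of $j$ and $a\in A_i$.
7. If $i$ is a source of $j$, $a\in A_i$ and $h_j(a)$ is defined, then
$$X_{i,a}\cap W_{2,i}\subseteq Y_{j,h_j(a)},\qquad X_{i,a}\cap Y_{j,b}\subseteq I\quad\text{for } b\ne h_j(a).$$
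8. If $i$ is a target of $j$ and $a\in A_i$, then
$$Y_{j,a}\cap W_{3,i}\subseteq X_{i,a},\qquad X_{i,a}\cap Y_{j,b}\subseteq I\quad\text{for } b\ne a.$$

**Lemma 4.1.** *If $\Sigma$ has an open solution, then the word system has a solution.*

**Proof.** We straighten the frame, read off the words, and verify the embeddings.

*Step 1: straightening the frame.* For each edge $e=uv$, choose a PL arc in $E_e$ from a point of $V_u$ to a point of $V_v$. In each $V_v$, choose a PL tree $T_v$ containing the end-points chosen there. Shorten each arc so that it runs from $T_u$ to $T_v$ and meets them only at its ends. By (1), the arcs are pairwise disjoint and miss all the other trees.

Contract every tree to a point. The result is again a sphere, in which $G$ is embedded. By (2), each of $O$, $I$ and the strands either includes or misses any given tree. Their images are therefore open, connected and have property S, and all conditions among them are preserved. Conditions (3) and (5)–(8) remain true with $E_e$ replaced by the open edge $e$.

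After a homeomorphism of the sphere, we may assume that $G$ is in its standard position. The connected set $O$ contains $o$ and misses the boundary of $R$. The same reasoning applies to $I$, which contains $\mu_1$. Hence
$$O\cap R=\emptyset,\qquad I\subseteq(2,3)\times(0,k).$$
By (4), strands $X_{i,a}$ and $X_{i,b}$ with $a\ne b$ are disjoint within $R$, and so are $Y_{j,a}$ and $Y_{j,b}$. The intersections confined to $I$ by (7) and (8) have no points with abscissa at most 2 or at least 3.

*Step 2: reading the words.* An *$a$-crossing* of lane $i$ is a path in $X_{i,a}\cap([1,2]\times[i-1,i])$ from column 1 to column 2. Label the starting point of every $a$-crossing by $a$. No point receives two labels. We claim that, reading upwards along column 1 in lane $i$, the label changes only finitely often.

Write each $X_{i,a}$ as a finite union of connected pieces, so small that no piece meets both the line with abscissa $3/2$ in $R$ and column 1 or 2. If the claim fails, there are arbitrarily long sequences of crossings, starting at increasing heights, in which consecutive labels differ. Choose a point with abscissa $3/2$ on each crossing. In a long enough sequence, two $a$-crossings $\gamma$ and $\gamma'$ have their chosen points in the same piece $K$ of $X_{i,a}$. By (2), (5) and its small size, $K$ lies in $[1,2]\times[i-1,i]$. Some $b$-crossing with $b\neq a$ starts between $\gamma$ and $\gamma'$. By $(*)$ it meets the connected set $\gamma\cup K\cup\gamma'\subseteq X_{i,a}$, a contradiction.

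The labelled points in lane $i$ thus fall into finitely many consecutive blocks of constant label. Let $x_i$ be the sequence of these labels, read upwards.

We use the following observation twice.

> $(**)$ From any point of $X_{i,a}$ in lane $i$ with abscissa greater than 2, there is a path within $X_{i,a}$ and lane $i$ to a point of column 1 labelled $a$.

Indeed, $X_{i,a}$ is path-connected and meets $O$. Follow a path towards $O$ until it first reaches the boundary of the lane. By (2) and (5), this happens on column 1. The part of the path after its last visit to column 2 is, when reversed, an $a$-crossing.

Applying $(**)$ to $\mu_i$ shows that the constants receive non-empty words.

*Step 3: verifying the embeddings.* Fix $j$, and let $b_1\dots b_m$ be $h_j(x_{P_j})$ with its runs collapsed. Thus $b_t\ne b_{t+1}$. Choose crossings $\gamma_1,\dots,\gamma_m$ of source lanes, starting at increasing heights, such that the label $a_t$ of $\gamma_t$ satisfies $h_j(a_t)=b_t$.

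By (7), $\gamma_t$ ends in $Y_{j,b_t}$. From its end, follow a path in $Y_{j,b_t}$ towards $O$ until it first reaches the boundary of $R$. Call this path $\delta_t$. By (2) and (6), it ends on column 4.

The paths $\gamma_t\delta_t$ and $\gamma_{t+1}\delta_{t+1}$ are disjoint, for three reasons:

- $\gamma_t$ and $\gamma_{t+1}$ lie in different lanes or have different labels;
- $\delta_t$ and $\delta_{t+1}$ lie in $Y$-strands with different letters;
- by (7), $\gamma_t$ misses $\delta_{t+1}$ and $\gamma_{t+1}$ misses $\delta_t$, since crossings have abscissa at most 2.

By $(*)$, the paths $\delta_1,\dots,\delta_m$ end at increasing heights.

Let $\delta'_t$ be the part of $\delta_t$ from its last visit to column 3 onwards. By (6), it lies in a single lane $i_t$, this lane is a target of $j$, and $b_t\in A_{i_t}$. Since the ends are in increasing order, $i_1\le\dots\le i_m$. By (8), $\delta'_t$ starts in $X_{i_t,b_t}$. Use $(**)$ to join this starting point, by a path $\eta_t$ in $X_{i_t,b_t}$, to a point $y_t$ of column 1 labelled $b_t$.

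If $i_t<i_{t+1}$, then $y_t$ is below $y_{t+1}$. Suppose $i_t=i_{t+1}$. The paths $\eta_t$ and $\eta_{t+1}$ are disjoint, as are $\delta'_t$ and $\delta'_{t+1}$. By (8), $\eta_t$ misses $\delta'_{t+1}$ and $\eta_{t+1}$ misses $\delta'_t$, since the $\delta'$-paths have abscissa at least 3. So $\eta_t\cup\delta'_t$ and $\eta_{t+1}\cup\delta'_{t+1}$ are disjoint paths across $R$, and by $(*)$ again $y_t$ is below $y_{t+1}$.

Hence $b_1\dots b_m$ is a scattered subword of $x_{Q_j}$. ∎

**Lemma 4.2.** *If the word system has an exact solution, then $\Sigma$ has a robust solution.*

**Proof.** We first draw each strand as a tree, and then thicken the drawing.

Give every strand a vertical *spine* running from height $-2$ to height $k$. The spines have distinct abscissae, in $(-1,0)$ for $X$-strands and in $(5,6)$ for $Y$-strands.

Assign increasing heights in $(i-1,i)$ to the successive letters of $x_i$. For an occurrence of $a$ at height $y$, attach to the spine of $X_{i,a}$ a horizontal *track* ending at $(3.2,y)$.

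For each $j$, fix an embedding of $h_j(x_{P_j})$ as a scattered subword of $x_{Q_j}$. Suppose it sends an occurrence of $a$ at height $y$ to an occurrence of $b=h_j(a)$ at height $y'$. Attach to the spine of $Y_{j,b}$ a *line* that runs through
$$(1.8,y),\qquad(2.2,y),\qquad(2.8,y')$$
and then continues horizontally to the spine. The embedding is strictly increasing, so the lines belonging to the same $j$ are pairwise disjoint. Each strand is now a tree.

Place $\mu_i$ in $(2.2,2.8)\times(i-1,i)$, away from all lines. Put it on the unique track of lane $i$ if $x_i$ is a constant, and away from all tracks otherwise. This is possible because source and target lanes differ, so the middle part of every line is slanted. Place $o$ at $(2.5,k+1)$, and draw $G$ with polygonal edges. Put
$$O=\big([-2,\tfrac12]\cup[\tfrac92,7]\big)\times[-3,k+2]\ \cup\ [-2,7]\times[k+\tfrac12,k+2],$$
$$I=[2.1,2.9]\times[\theta,k-\theta],$$
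where $\theta>0$ is so small that all tracks and all $\mu_i$ have heights strictly between $\theta$ and $k-\theta$.

Trees $X_{i,a}$ and $X_{i,b}$ with $a\ne b$ meet only on spines, and hence in $O^\circ$. The same holds for $Y_{j,a}$ and $Y_{j,b}$. The initial horizontal part of a line of $Y_{j,b}$ lies on a source track whose letter is mapped to $b$. Its final horizontal part overlaps only one track, a target track with letter $b$. So the pairs of strands whose intersections (7) and (8) confine to $I$ meet only on slanted parts, which lie in $I^\circ$.

Now let the $V_v$ be small squares centred on the vertices. Let the $E_e$ be pairwise disjoint thin strips along the edges, each overlapping the squares at its ends. Thicken every tree to a thin polygonal disc. Make lines thicker than tracks near column 2, and tracks thicker than lines near column 3. This gives the first inclusions of (7) and (8) with room to spare. For a constant $x_i$, widen its strand around $V_{\mu_i}$. Finally, interpret the auxiliary variables in the conditions "$r$ meets $s$" by small squares inside $r^\circ\cap s^\circ$.

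If the squares and thicknesses are small enough, all of (1)–(8) hold robustly. ∎

**Theorem 4.3.** *$\mathit{Sat}(\mathcal B,\mathbf D^2)$ is r.e.-hard, and $\mathit{Sat}(\mathcal B,\mathbf P^2)$ is r.e.-complete. Both statements hold already*

*(i) for conjunctions of constraints $r\cdot s=0$ and $r\cdot s\le t$;*

*(ii) for conjunctions of constraints $r\cdot s=0$ and $r\le s+t$.*

**Proof.** Given a Diophantine system, apply Lemma 3.1, construct $\Sigma$, and let $\varphi$ be its formula. If the Diophantine system is solvable, then $\varphi$ is satisfiable over $\mathbf P^2$, by Lemma 4.2. If $\varphi$ is satisfiable over $\mathbf D^2$, then the Diophantine system is solvable, by Lemmas 4.1 and 3.1. This proves (i).

For (ii), write each plain inclusion as $r\le t+t$. Every other inclusion in $\Sigma$ can be written as $r\cdot s\le t$, where $s$ is a strand and $r$ is another strand or some $W_{m,i}$. Replace it by
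$$r\le r'+t\ \wedge\ r'\cdot s=0,$$
with $r'$ fresh. The new constraints imply the old one.

Conversely, consider the solution of Lemma 4.2, and enclose it in a large square. A narrow vertical channel joins the lower end of the spine of $s$ to the boundary of the square without meeting $r$. Remove $s$ and this channel from the square, and let $r'$ be the closure of what remains. Then $r'$ is a polygonal disc satisfying both new constraints. ∎

The proof does not need the regions to be simply connected. Interiors of polygons, bounded or not, have property S in the sphere, by semi-algebraic triangulation. So the undecidability of interior-connectedness constraints over polygons [6] persists when connectedness is asserted only positively, and only of variables.

## 5. Euler diagrams and planar supports

A *description* on $m$ labels is a set $Z$ of subsets of $\{1,\dots,m\}$. Discs $r_1,\dots,r_m$ *draw* $Z$ if $Z$ consists of exactly those $J$ for which the *zone*
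$$\bigcap_{i\in J}r_i^\circ\ \setminus\ \bigcup_{i\notin J}r_i$$
is non-empty. Zones may be disconnected. A drawing is *generic* if its boundary curves are polygons that meet in finitely many points, each a transversal crossing of exactly two curves.

**Corollary 5.1.** *It is undecidable whether a description has a drawing, and it is undecidable whether it has a generic drawing. No computable function of $m$ bounds the number of crossings needed in a generic drawing, when one exists.*

**Proof.** The truth of a $\mathcal B$-formula under an assignment of discs depends only on the description that they draw. So we can compute the finite list of descriptions that make the formula $\varphi$ of Theorem 4.3 true.

If the Diophantine system is solvable, a small perturbation of a robust solution is a generic drawing of a description on the list. If it is unsolvable, no description on the list has any drawing. This proves the first two claims.

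A computable bound on the number of crossings would leave finitely many combinatorial types of generic drawing to inspect, and so would give a decision procedure. ∎

A *planar support* of a hypergraph is a planar graph on its vertices in which every hyperedge induces a connected subgraph [5]. Two vertices are *twins* if they belong to the same hyperedges. Van Bevern, Kanj, Komusiewicz, Niedermeier and Sorge [1] showed that deleting twins can destroy the existence of a planar support, but that the number of twins needed depends only on the number of hyperedges.

Thus there is a function $\psi$ with the following property. If a hypergraph with at most $m$ hyperedges has a planar support, then twins can be deleted from it so as to leave a hypergraph with at most $\psi(m)$ vertices that still has one. An explicit bound is given in [1] for supports of bounded outerplanarity. In general none can exist.

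**Corollary 5.2.** *No computable function $\psi$ has this property.*

**Proof.** Let $\Sigma$ have $m$ variables. Call a hypergraph *admissible* if its hyperedges are non-empty sets, indexed by these variables, that satisfy the conditions of $\Sigma$. Deleting a vertex while retaining a twin of it preserves admissibility.

Given a robust solution, triangulate a large square so that all regions are subcomplexes. The triangles are the vertices of an admissible hypergraph, and the dual graph is a planar support for it.

Conversely, draw a planar support of an admissible hypergraph and thicken it. Give each vertex its disc together with the adjacent halves of its edges. Each hyperedge becomes a polygon with connected interior, and these interiors form an open solution.

By Lemmas 3.1, 4.1 and 4.2, the Diophantine system is therefore solvable if and only if some admissible hypergraph with at most $\psi(m)$ vertices has a planar support. If $\psi$ were computable, this would be decidable. ∎

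## 6. Higher-dimensional Euclidean spaces

In three or more dimensions, strands can pass around one another. We restore planarity by using Boolean equations to force a surface on which every region has a connected trace.

Let $n\ge3$ and $N=\{1,\dots,n-1\}$, and let $\varphi$ be the formula of $\Sigma$. Take fresh variables $p_J$ and $r_J$, for every non-empty $J\subseteq N$ and every variable $r$ of $\varphi$. Write $p_i$ and $r_i$ when $J=\{i\}$. Let $\varphi_n$ be the conjunction of $\varphi$ with all the constraints
$$p_i\cdot p_j=0\ \ (i\ne j),\qquad p_J=\sum_{i\in J}p_i,\qquad r\le p_N,\qquad r_J=r\cdot p_J .$$

Below, $\tilde H$ denotes reduced integral homology, with $\tilde H_{-1}(\emptyset)=\mathbb Z$. A space is *acyclic* if all these groups vanish. In particular, an acyclic polyhedron is non-empty and connected.

**Lemma 6.1.** *Let $B_1,\dots,B_m$, $m\ge2$, be closed subpolyhedra of a polyhedron. Suppose that the union of every non-empty proper subfamily is acyclic. Then*
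$$\tilde H_d\Big(\bigcap_i B_i\Big)\cong\tilde H_{d+m-1}\Big(\bigcup_i B_i\Big).$$

**Proof.** For $m=2$, this is the Mayer–Vietoris sequence. Let $m>2$, and write $B_J$ for $\bigcup_{i\in J}B_i$. For non-empty $J\subseteq\{1,\dots,m-1\}$, the case of two sets gives
$$\tilde H_d(B_J\cap B_m)\cong\tilde H_{d+1}(B_J\cup B_m).$$
So the $m-1$ sets $B_i\cap B_m$, $i<m$, satisfy the hypothesis of the lemma, and the result follows by induction. ∎

**Theorem 6.2.** *$\mathit{Sat}(\mathcal B,\mathbf P^n)$ is r.e.-complete for every $n\ge2$.*

**Proof.** By Theorem 4.3, we may assume $n\ge3$. It suffices to show that a robust solution of $\Sigma$ gives a solution of $\varphi_n$ over $\mathbf P^n$, and that any such solution gives an open solution of $\Sigma$.

Take a robust solution inside a square $C$, and let $\Delta$ be the $(n-2)$-simplex with vertex set $N$. Let $\Delta_J$ be the union of the closed stars of the vertices in $J$ in the barycentric subdivision of $\Delta$. It is a regular neighbourhood of a face, and hence a PL ball [12, Chapter 3]. Replace each $r$ by $r\times\Delta$, and put $p_J=C\times\Delta_J$ and $r_J=r\times\Delta_J$. These PL balls satisfy $\varphi_n$.

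Conversely, suppose that PL balls satisfy $\varphi_n$. Put
$$F=p_N^\circ\cap p_1\cap\dots\cap p_{n-1}.$$

We first show that the traces $r^\circ\cap F$ are acyclic. Since $r^\circ$ is open and $p_J$ is regular closed,
$$r_J^\circ\subseteq r^\circ\cap p_J\subseteq r_J .$$
Any set lying between an open round ball and its closure is convex. So $r^\circ\cap p_J$ is contractible for every non-empty $J\subseteq N$. Lemma 6.1, applied to the sets $r^\circ\cap p_i$, shows that $r^\circ\cap F$ is acyclic. The same argument, with $p_N$ in place of $r$, shows that $F$ is acyclic.

Next we show that $F$ is a surface. Let $z\in F$. If $J$ is a non-empty proper subset of $N$, then $z$ lies on the boundary of $p_J$, because it also belongs to some $p_i$ with $p_i\cdot p_J=0$. The link of $z$ in $p_J$ is therefore a ball, while its link in $p_N$ is an $(n-1)$-sphere. By Lemma 6.1, the link of $z$ in $F$ has the homology of a circle.

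As this holds at every point, a triangulation of $F$ has the following properties: all maximal simplices are triangles, every edge lies in exactly two of them, and every vertex link is connected. So $F$ is a surface without boundary. Being acyclic, it is homeomorphic to $\mathbb R^2$.

The traces $r^\circ\cap F$ are non-empty, connected, open subsets of $F$, and they satisfy $\Sigma$ because the sets $r^\circ$ do. Each is a finite union of open simplices in the compact polyhedron $p_1\cap\dots\cap p_{n-1}$. That polyhedron maps continuously onto the sphere $F\cup\{\infty\}$ by collapsing the complement of $F$. Hence the traces have property S in this sphere, and form an open solution. ∎

In dimension three, the regions need not be polyhedral.

**Theorem 6.3.** *$\mathit{Sat}(\mathcal B,\mathbf D^3)$ is r.e.-hard.*

**Proof.** It remains only to obtain an open solution of $\Sigma$ from a solution of $\varphi_3$ over $\mathbf D^3$. The boundary $F$ of $p_1$ is a 2-sphere. The traces $F_r=r^\circ\cap F$ are open in $F$ and satisfy $\Sigma$.

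The connected set $r^\circ$ includes $r_1^\circ$, which lies inside $p_1$, and $r_2^\circ$, which lies outside $p_1$. So $F_r$ is non-empty. Moreover $F_r\subseteq r_1\cap r_2$, since each point of $F_r$ is a limit of points of $r^\circ$ on both sides of $F$.

Let $y,z$ be distinct points of $F_r$. Fix homeomorphisms of $r_1$, $r_2$ and $r$ with the round ball. The images of chords give arcs from $y$ to $z$ whose inner points lie in $r_1^\circ$ and in $r_2^\circ$, respectively. Together these arcs form a loop in $r^\circ$. Coning this loop to $y$, in the round model of $r$, gives a map $f$ from a disc into $r^\circ$.

The closed set $f^{-1}(F)$ separates the two open boundary arcs of the disc. It therefore includes a connected set containing both of their end-points. Otherwise, a path avoiding $f^{-1}(F)$ would join the two arcs. Applying $f$, we obtain a connected subset of $F_r$ containing $y$ and $z$. Thus $F_r$ is connected.

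The three homeomorphisms and their inverses are uniformly continuous. So, for every $\varepsilon>0$, there is a $\delta>0$ such that this connected subset has diameter less than $\varepsilon/3$ whenever $|y-z|<\delta$. Cover $F_r$ by finitely many subsets of diameter less than $\delta$. In each, join one fixed point to all the others in this way. This expresses $F_r$ as a finite union of connected sets of diameter less than $\varepsilon$, so $F_r$ has property S. ∎

## 7. Conclusion

We have shown that Boolean reasoning about discs and balls is undecidable, with no predicates for contact or connectedness in the language. In the plane, the NP upper bound for binary relations fails as soon as either $r\cdot s\le t$ or $r\le s+t$ is admitted. The table summarizes the position.

| Language | Domain | Satisfiability | Reference |
|---|---|---|---|
| $\mathcal B$ | regular closed sets in $\mathbb R^n$ | NP-complete | [7] |
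| $\mathcal{RCC}\text{-}8$ | discs in $\mathbb R^2$ | NP-complete | [13] |
| $r\cdot s=0$, with $r\cdot s\le t$ or with $r\le s+t$ | discs in $\mathbb R^2$ | r.e.-hard | Theorem 4.3 |
| $\mathcal B$ | balls in $\mathbb R^3$ | r.e.-hard | Theorem 6.3 |
| $\mathcal B$ | polyhedral balls in $\mathbb R^n$, $n\ge2$ | r.e.-complete | Theorem 6.2 |

Three questions remain. We have not determined the exact degree of $\mathit{Sat}(\mathcal B,\mathbf D^2)$ or $\mathit{Sat}(\mathcal B,\mathbf D^3)$, and we have not treated non-polyhedral balls for $n\ge4$. Finally, property S is essential to Lemma 4.1, and we do not know whether intersection systems are decidable over arbitrary connected open subsets of the plane.

## References

[1] R. van Bevern, I. Kanj, C. Komusiewicz, R. Niedermeier and M. Sorge. The role of twins in computing planar supports of hypergraphs. *Journal of Graph Algorithms and Applications* 28, 2024.

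[2] J. R. Büchi and S. Senger. Definability in the existential theory of concatenation and undecidable extensions of this theory. *Zeitschrift für mathematische Logik und Grundlagen der Mathematik* 34, 1988.

[3] J. Flower, A. Fish and J. Howse. Euler diagram generation. *Journal of Visual Languages and Computing* 19, 2008.

[4] M. Grigni, D. Papadias and C. Papadimitriou. Topological inference. *Proceedings of IJCAI*, 1995.

[5] D. S. Johnson and H. O. Pollak. Hypergraph planarity and the complexity of drawing Venn diagrams. *Journal of Graph Theory* 11, 1987.

[6] R. Kontchakov, Y. Nenov, I. Pratt-Hartmann and M. Zakharyaschev. Topological logics with connectedness over Euclidean spaces. *ACM Transactions on Computational Logic* 14, 2013.

[7] R. Kontchakov, I. Pratt-Hartmann, F. Wolter and M. Zakharyaschev. Spatial logics with connectedness predicates. *Logical Methods in Computer Science* 6(3:7), 2010.

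[8] O. Lemon and I. Pratt. Spatial logic and the complexity of diagrammatic reasoning. *Machine Graphics and Vision* 6, 1997.

[9] Yu. Matiyasevich. *Hilbert's Tenth Problem*. MIT Press, 1993.

[10] B. Mohar and C. Thomassen. *Graphs on Surfaces*. Johns Hopkins University Press, 2001.

[11] J. Pach and G. Tóth. Recognizing string graphs is decidable. *Discrete and Computational Geometry* 28, 2002.

[12] C. P. Rourke and B. J. Sanderson. *Introduction to Piecewise-Linear Topology*. Springer, 1972.

[13] M. Schaefer, E. Sedgwick and D. Štefankovič. Recognizing string graphs in NP. *Journal of Computer and System Sciences* 67, 2003.

[14] M. Schaefer and D. Štefankovič. Decidability of string graphs. *Journal of Computer and System Sciences* 68, 2004.

[15] M. Tancer and D. Tonkonog. Nerves of good covers are algorithmically unrecognizable. *SIAM Journal on Computing* 42, 2013.
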